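# Sharp bounds for torso parameters of annotated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torso version of a graph parameter measures the complexity of a graph around a distinguished set of vertices. Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis characterized the boundedness of seven torso parameters by excluded annotated minors, with linear bounds for four of them. We improve the other three bounds. For the feedback vertex number we obtain the optimal bound $\Theta(k\log k)$. For treewidth we show that annotation costs only constant factors in the Grid Minor Theorem. For $2$-treedepth we replace an exponential bound by a polynomial one.

We also prove their conjecture that every plane graph $H$ annotated on its outer face has Erdős–Pósa function $O(k\log k)$. Our constant is polynomial in $|V(H)|$, which answers a question of Cames van Batenburg, Huynh, Joret, and Raymond about graphs without annotation.

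## 1. Introduction

Many width parameters are bounded on a minor-closed class exactly when the class omits one of a few simple patterns, such as a path, a tree, or a grid. We study quantitative forms of such statements when only the structure around a set of terminals matters.

An *annotated graph* is a graph $G$ together with a set $S\subseteq V(G)$, written $(G,S)$. For $S'\subseteq V(G)$, the graph $\operatorname{torso}_G(S')$ arises from $G[S']$ by making the neighborhood of each component of $G-S'$ a clique. A graph parameter $\mathrm p$ extends to annotated graphs by
$$\mathrm p(G,S)=\min\{\mathrm p(\operatorname{torso}_G(S')) \mid S\subseteq S'\subseteq V(G)\}.$$
A *model* of $(H,T)$ in $(G,S)$ is a minor model of $H$ in $G$ in which the branch set of every vertex of $T$ meets $S$. If one exists, then $(H,T)$ is a *minor* of $(G,S)$.

The main theorem of Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis [6, Theorem 1] gives, for seven parameters, the annotated minors whose exclusion is equivalent to boundedness. For the vertex cover number, treedepth, pathwidth, and Hadwiger number, the bounds there are linear, which is the correct order. The remaining parameters are treewidth $\operatorname{tw}$, $2$-treedepth $\operatorname{td}_2$, and the feedback vertex number $\operatorname{fv}$. We improve all three.

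Let $f_\boxplus(k)$ be the largest treewidth of a graph with no $k\times k$ grid minor. This function is polynomially bounded [4], and a recent preprint of Hajiaghayi [9] gives $f_\boxplus(k)=\widetilde O(k^6)$. Let $(L_k,T_k)$ be the $2\times k$ grid with its first row annotated.

**Theorem 1.** *Let $k\ge2$ and let $(G,S)$ be an annotated graph.*

1. *If $(G,S)$ has no model of the $k\times k$ grid with its outer face annotated, then $\operatorname{tw}(G,S)\le 8f_\boxplus(400k)+16$.*
2. *If $(G,S)$ has no model of $(L_k,T_k)$, then $\operatorname{td}_2(G,S)=O(k^8f_\boxplus(100k))$.*
3. *If $(G,S)$ has no $k$ disjoint models of $(K_3,V(K_3))$, then $\operatorname{fv}(G,S)=O(k\log k)$.*

| $\mathrm p$ | Previous bound | Theorem 1 | Lower bound |
|---|---|---|---|
| $\operatorname{tw}$ | $3f_\boxplus(6144k^4)+1$ [10] | $8f_\boxplus(400k)+16$ | $f_\boxplus(k)$ |
| $\operatorname{td}_2$ | $2^{k^{O(1)}}$ [6] | $k^{O(1)}$ | $\Omega(k\log k)$ |
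| $\operatorname{fv}$ | $O(k\,f_\boxplus(O(k^4)))$ [6] | $O(k\log k)$ | $\Omega(k\log k)$ |

The lower bounds hold already for $S=V(G)$. The last two come from $n$-vertex graphs with treewidth $\Omega(n)$ and girth $\Omega(\log n)$, which have only $O(n/\log n)$ disjoint cycles (see [2]). Thus the first and third bounds are optimal up to the constants in them. We do not determine the correct order for $2$-treedepth.

### 1.1. Erdős–Pósa property for annotated models

Let $H$ be a plane graph and let $T$ be a set of vertices on its outer face. For connected $H$, Hodor, La, Micek, and Rambaud [10] showed that models of $(H,T)$ have the Erdős–Pósa property. The bounding function recorded in [6] is $\widetilde O(k^{33})$. Conjecture 41 of [6] predicts $O(k\log k)$ for every such $(H,T)$. This was known for forests in part, and was proved in [6] for a triangle with one annotated vertex. We prove the whole conjecture.

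**Theorem 2.** *Let $H$ be a plane graph on $h$ vertices and let $T$ be a set of vertices on its outer face. For every annotated graph $(G,S)$ and every $k\ge1$, either*

1. *$(G,S)$ has $k$ disjoint models of $(H,T)$, or*
2. *some set of $O(f_\boxplus(800h)^{15}\,k\log k)$ vertices meets all models of $(H,T)$.*

The order $k\log k$ is optimal whenever $H$ has a cycle. Without annotation, Chekuri and Chuzhoy [3] obtained the bound $h^{O(1)}k\log^{O(1)}k$. Cames van Batenburg, Huynh, Joret, and Raymond [2] obtained $c(H)\,k\log k$, with a constant that their proof does not show to be computable. They asked whether $c(H)$ can be polynomial in $h$, and Theorem 2 shows that it can. Our proof does not use their theorem.

Call a connected subgraph $F$ of $G$ *$t$-heavy* in $(G,S)$ if $\operatorname{tw}(F,S\cap V(F))\ge t$. We derive Theorem 2 from the following statement.

**Theorem 3.** *For all $t,k\ge1$, every annotated graph $(G,S)$ has either $k$ disjoint $t$-heavy subgraphs, or a set $Z$ of $O(t^{15}k\log k)$ vertices with $\operatorname{tw}(G-Z,S\setminus Z)<t$.*

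### 1.2. Minor-closed classes of annotated graphs

For a nonempty minor-closed class $\mathcal G$, let $\operatorname{del}_{\mathcal G}(G)$ be the least size of a set $X$ with $G-X\in\mathcal G$. Following [6], let $\mathcal G^\bullet$ consist of the pairs $(G,S)$ such that $\operatorname{torso}_G(S')\in\mathcal G$ for some $S'\supseteq S$. This class is minor-closed, and its set $\mathcal O$ of minimal excluded minors is finite [6, Section 1.2].

The next theorem extends the characterization of [6] from $\operatorname{fv}$ to infinitely many parameters.

**Theorem 4.** *Suppose that $\mathcal G$ has bounded treewidth. There is a constant $c$ such that the following holds for all $k\ge1$ and all $(G,S)$. If some member of $\mathcal O$ has $k$ disjoint models in $(G,S)$, then $\operatorname{del}_{\mathcal G}(G,S)\ge k$. Otherwise, $\operatorname{del}_{\mathcal G}(G,S)\le ck\log k$.*

The graphs of large girth above show that this is optimal whenever $\mathcal G$ contains all forests.

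### 1.3. Other related results

Protopapas, Thilikos, and Wiederrecht [18] determined which graphs with several annotated sets have the Erdős–Pósa property.

Several of our arguments adapt earlier ideas. Section 3.1 builds on the rooted grids of Marx, Seymour, and Wollan [16] and on the location of a grid in a tangle in [12]. The induction in Section 3.2 is a variant of those in [6, 11].

In Section 4, Lemma 11 is a polynomial version of the small-minor theorems of [7, 17], proved with greedy spanners [1]. Lemma 12 uses the merging and splitting of [5, 14]. Intersection graphs of linkages were used by Reed and Wood [19]. Lemma 14 is a stable-matching argument in fixed-point form [8]. Lemma 16 is a local version of the cut-matching game, with the entropy potential of [13].

## 2. Preliminaries

Logarithms are binary, and disjoint means vertex-disjoint. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. For a subgraph $F$ of $G$, we abbreviate $(F,S\cap V(F))$ to $(F,S)$.

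Torso treewidth and torso $2$-treedepth are minor-monotone [6, Observation 7]. The torso treewidth of a graph is the maximum over its components. For disjoint sets $S'$ and $Z$,
$$\operatorname{torso}_G(S'\cup Z)-Z=\operatorname{torso}_{G-Z}(S'). \tag{1}$$
Hence deleting $Z$ decreases either parameter by at most $|Z|$.

A *tree decomposition of $(G,S)$* is a tree decomposition of $\operatorname{torso}_G(S')$ for some $S'\supseteq S$. The neighborhood of each component of $G-S'$ lies in a bag. Therefore, if $F$ is connected and meets $S$, the nodes whose bags meet $F$ form a subtree. If two such subgraphs intersect, then so do their subtrees.

The following lemma is essentially due to Robertson and Seymour [20].

**Lemma 5.** *Let $\operatorname{tw}(G,S)<t$, and let $\mathcal F_1,\dots,\mathcal F_m$ be families of connected subgraphs that meet $S$. Then either there are $km$ disjoint subgraphs, $k$ from each family, or at most $(km-1)t$ vertices meet all members of some $\mathcal F_i$.*

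*Proof.* Root a tree decomposition of $(G,S)$ of width less than $t$. Call a subgraph available if it belongs to a family from which fewer than $k$ members have been picked, and its subtree contains no marked node. Repeatedly pick an available subgraph whose subtree has the deepest top node, and mark that node.

If a later subtree met an earlier one, it would contain the earlier top node. So the picked subgraphs are disjoint. If we stop before $km$ picks, then the marked bags meet all members of an unfinished family. ∎

We also use a standard consequence of Mader's min-max theorem [15]. Given a partition of a set $R\subseteq V(G)$, call a path *crossing* if its ends lie in different classes. If the maximum number of disjoint crossing paths is $m$, then at most $2m$ vertices meet all crossing paths.

## 3. Annotated obstructions for torso parameters

### 3.1. Treewidth

A set $Y$ is a *balanced separator* for $W$ if every component of $G-Y$ contains at most $|W|/2$ vertices of $W$.

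**Lemma 6.** *If every $W\subseteq S$ has a balanced separator of size less than $w$, then $\operatorname{tw}(G,S)\le8w$.*

*Proof.* Starting with $S'=\emptyset$, we grow a tree decomposition of $\operatorname{torso}_G(S')$ with bags of size at most $8w+1$. We maintain that each component of $G-S'$ meeting $S$ has at most $4w$ neighbors.

Let $C$ be such a component, pick $v\in V(C)$, and put $U=N(V(C))\cup\{v\}$. It suffices to find $Y$ with $|Y|\le4w$ such that each component of $C-v-Y$ meeting $S$ has at most $4w$ neighbors. We can then attach the new bag $U\cup(Y\cap V(C))$ and continue.

If $|U|\le4w$, take $Y=\emptyset$. If at most $4w$ vertices meet all $U$–$S$ paths, take them as $Y$. The components in question then have all their neighbors in $Y$.

Otherwise, Menger's theorem gives $|U|=4w+1$ disjoint paths from $U$ to a set $W\subseteq S$. Let $Y$ be a balanced separator for $W$ with $|Y|<w$. Each component of $G-Y$ contains at most $2w+|Y|$ vertices of $U$. So each component of $C-v-Y$ has at most $2w+2|Y|\le4w$ neighbors. ∎

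Fix $\ell\ge1$, and put $q=5\ell$ and $g=20q$. We represent a model of the $g\times g$ grid by a subgraph $M$ consisting of one tree for each grid vertex and one edge for each grid edge. Its rows and columns are connected subgraphs.

For $|Y|<g$, let $\beta(Y)$ be the vertex set of the component of $G-Y$ that contains all rows and columns avoiding $Y$. We say that $Y$ *cuts off* $S$ if $\beta(Y)\cap S=\emptyset$.

**Lemma 7.** *If no set of fewer than $q$ vertices cuts off $S$, then $(G,S)$ has a model of the $\ell\times\ell$ grid with its first row annotated.*

*Proof.* Remove vertices from $S$, and edges outside $M$ from $G$, as long as the hypothesis remains true. Call a set *tight* if it has size $q$ and cuts off $S$. A tight set exists: for $s\in S$, some $Y$ with $|Y|<q$ cuts off $S\setminus\{s\}$, and then $Y\cup\{s\}$ is tight. Choose a tight $X$ with $K=\beta(X)$ minimal.

We claim that $K\subseteq\beta(Y)$ for every tight $Y$. Put $K'=\beta(Y)$. Both $K\cap K'$ and $K\cup K'$ avoid $S$ and contain a row disjoint from $X\cup Y$. Hence their neighborhoods cut off $S$. By submodularity,
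$$|N(K\cap K')|+|N(K\cup K')|\le2q,$$
so both neighborhoods are tight. The minimality of $K$ gives $K\subseteq K'$.

Next, every edge with an end in $K$ belongs to $M$. Indeed, let $e\notin E(M)$. Some $Y$ with $|Y|<q$ cuts off $S$ in $G-e$. Let $K'$ be the set $\beta(Y)$ computed in $G-e$. Then $e$ has exactly one end $u$ in $K'$, and $Y\cup\{u\}$ is tight in $G$. By the claim, $K\subseteq K'\setminus\{u\}$, so $K$ contains neither end of $e$.

Divide the grid into $100$ subgrids of side $2q$. Let $\Lambda$ be the part of $M$ corresponding to one that contains at most $q/100$ vertices of $X$. Call a row or column of $\Lambda$ *clean* if it avoids $X$. A clean row or column meets $2q$ columns or rows of $M$, so it lies in $K$. Similarly, if $|Y|<q$, then some clean column avoids $Y$ and lies in $\beta(Y)$.

Menger's theorem therefore gives $q$ disjoint paths from $S$ to $V(\Lambda)\cap K$, each meeting the latter set only at its end. The last edge of each path belongs to $M$. Its penultimate vertex is either in $X\cap V(\Lambda)$ or outside $\Lambda$. By symmetry, we may assume that at least $0.24q$ paths enter $\Lambda$ through its top side.

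These paths enter distinct columns, and at least $0.23q\ge\ell$ of those columns are clean. Take $\ell$ such columns, their paths, and $\ell$ clean rows. Together they contain the required model. ∎

**Theorem 8.** *If $\operatorname{tw}(G,S)>8f_\boxplus(100\ell)+16$, then $(G,S)$ has a model of the $\ell\times\ell$ grid with its first row annotated.*

*Proof.* Put $w=f_\boxplus(g)+2$. By Lemma 6, some $W\subseteq S$ has no balanced separator of size less than $w$. Delete edges while this remains true. Every tree decomposition has a bag that is a balanced separator for $W$. Hence $\operatorname{tw}(G)\ge w-1$, and $G$ contains a grid model $M$ as above.

By Lemma 7, we may suppose that some set $X$ with $|X|<q$ cuts off $W$. Choose $X$ of minimum size and, subject to this, with $K=\beta(X)$ minimal. Let $e$ be an edge of $G[K]$. In $G-e$ there is a balanced separator $Y$ for $W$ with $|Y|<w$. Put $Y_K=Y\cap K$.

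We find $X'\subseteq X$ with $|X\setminus X'|\le|Y_K|$ such that all vertices of $X'$ have a neighbor in one component of $G[K]-e-Y_K$. If $|Y_K|\ge|X|$, take $X'=\emptyset$.

Otherwise, some row avoids $X$, $Y_K$, and both ends of $e$. Let $K'$ be the vertex set of the component of $G[K]-e-Y_K$ containing this row, and put $X'=X\cap N(K')$. Let $u$ be an end of $e$, chosen in $K'$ if possible. Then
$$\beta(X'\cup Y_K\cup\{u\})\subseteq K'\setminus\{u\}\subsetneq K.$$
The choice of $X$ gives $|X'|+|Y_K|+1>|X|$, as required.

Now put $Y'=(Y\setminus K)\cup(X\setminus X')$, so that $|Y'|\le|Y|$. A path of $G-Y'$ between vertices of $W$ enters and leaves $K$ only through $X'$. Rerouting its segments in $K$ through the component found above gives a walk in $G-e-Y$. Thus $Y'$ is a balanced separator for $W$ in $G$, a contradiction. ∎

*Proof of Theorem 1(1).* Apply Theorem 8 with $\ell=4k$. Take the subgrid on rows $1,\dots,k$ and columns $2k+1,\dots,3k$. Its boundary vertices outside the first row can be joined to the first row by disjoint nested paths outside the subgrid. The paths from its right side pass on the right, and the others pass on the left. ∎

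A plane graph on $h$ vertices, annotated on its outer face, is a minor of the $2h\times2h$ grid with its outer face annotated [10]. Consequently, for $(H,T)$ as in Theorem 2,
$$\operatorname{tw}(G,S)\ge8f_\boxplus(800h)+17\quad\Longrightarrow\quad (H,T)\text{ is a minor of }(G,S). \tag{2}$$

### 3.2. $2$-treedepth

The $2$-treedepth of the null graph is $0$. For a graph with several blocks it is the maximum over the blocks, and for a single block it is $1+\min_v\operatorname{td}_2(G-v)$.

For a block $B$ of $G$, let $S_B$ be the set of vertices $v\in V(B)$ joined to $S$ by a path that meets $B$ only in $v$. Such paths are disjoint for distinct $v$. By [6, Lemma 27], each $(B,S_B)$ is a minor of $(G,S)$, and
$$\operatorname{td}_2(G,S)=\max_B\operatorname{td}_2(B,S_B). \tag{3}$$

The exponential loss in [6] occurs in their Lemma 31. Here is a polynomial replacement.

**Lemma 9.** *Let $P_1,P_2$ be disjoint paths. If there are $4k^4$ disjoint connected subgraphs, each meeting $S$, $P_1$, and $P_2$, then $(L_k,T_k)$ is a minor of $(G,S)$.*

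*Proof.* Put $m=(k-1)^2+1$. For disjoint paths $A,B$, a *rung from $A$ to $B$* is a path that starts in $S$, intersects $A$ in a nonempty subpath, and meets $B$ exactly in its last vertex. Any $m$ disjoint rungs from $A$ to $B$ yield $(L_k,T_k)$. Indeed, by the Erdős–Szekeres theorem, $k$ of them appear in the same or opposite order along $A$ and $B$. Contract each of these, except for its last vertex, into $A$.

In each given subgraph, contract a path from $S$ to $P_1\cup P_2$. By symmetry, we may assume that $2m^2$ of the subgraphs now have an annotated vertex on $P_1$. We obtain $2m^2$ disjoint paths $Q_i$ that start in $S$, meet $P_1$, and meet $P_2$ exactly in their last vertex.

Among all paths of $G-V(P_2)$ meeting every $Q_i$, choose $P$ with the fewest edges outside $\bigcup_iQ_i$. Call $Q_i$ *simple* if $P\cap Q_i$ is connected. Simple paths are rungs from $P$ to $P_2$, so we may assume that there are fewer than $m$ of them.

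Suppose that $Q_i$ is not simple. Following $Q_i$, let $x_i$ be the last vertex of the first component of $P\cap Q_i$, and let $y_i$ be the next vertex on $P$. Replacing $x_iPy_i$ by $x_iQ_iy_i$ gives a path with fewer edges outside $\bigcup_iQ_i$. This path must miss some $Q_j$, so $P\cap Q_j$ lies in the interior of $x_iPy_i$. If $Q_j$ is not simple, repeat the argument with the shorter interval $x_jPy_j$. Thus we can choose $Q_j$ to be simple.

By the pigeonhole principle, the same $Q_j$ is chosen for at least $2m-1$ indices $i$. Delete from $P$ one vertex of $Q_j$, leaving two paths $A,B$. For each of these indices, the initial segment of $Q_i$ ending at $y_i$ is a rung from $A$ to $B$ or from $B$ to $A$. At least $m$ of them have the same direction. ∎

Put $\rho=4k^4$, $t=8f_\boxplus(100k)+17$, and $b=2\rho t$.

**Lemma 10.** *Let $G$ be $2$-connected, and suppose that $(G,S)$ has no model of $(L_k,T_k)$. Let $u_1,u_2$ be distinct vertices, and let $j\ge0$ satisfy $\operatorname{td}_2(G,S)>jb+2$. Then there are disjoint paths $P_1,P_2$ starting at $u_1,u_2$, and $j$ disjoint connected subgraphs each meeting $S$, $P_1$, and $P_2$.*

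*Proof.* We use induction on $j$. The case $j=0$ is trivial, so let $j\ge1$. By Theorem 8, $\operatorname{tw}(G,S)<t$.

For any vertices $x,y$, there is a set $Z_{xy}\supseteq\{x,y\}$ of size at most $(\rho-1)t+2$ such that each component of $G-Z_{xy}$ meeting $S$ is avoided by some $x$–$y$ path. This is clear if $x,y$ are equal or adjacent. Otherwise, take two internally disjoint $x$–$y$ paths. Apply Lemmas 9 and 5 to the connected subgraphs that meet $S$ and both interiors.

Fix $s\in S$ and put $Z=Z_{u_1u_2}\cup Z_{u_1s}$, so that $|Z|\le b$. By (3), the annotated graph $(G-Z,S)$ has a block $B$ with $\operatorname{td}_2(B,S_B)>(j-1)b+2$. In particular, $B$ is $2$-connected, and the component $C$ of $G-Z$ containing it meets $S$. Hence some connected subgraph $F$ contains $u_1,u_2,s$ and avoids $C$.

Take two disjoint $\{u_1,u_2\}$–$V(B)$ paths. Apply induction to $(B,S_B)$ and the ends of these paths, and concatenate to obtain $P_1,P_2$. Extend each of the $j-1$ resulting subgraphs from one of its vertices in $S_B$ to $S$, by a path in $C$ that otherwise avoids $B$. The extended subgraphs are disjoint and lie in $C$. Add $F$ to them. ∎

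*Proof of Theorem 1(2).* Suppose that $\operatorname{td}_2(G,S)>\rho b+2$. By (3), we may assume that $G$ is $2$-connected. Lemma 10 with $j=\rho$ then contradicts Lemma 9. Hence $\operatorname{td}_2(G,S)\le32k^8t+2$. ∎

### 3.3. Feedback vertex number

This subsection uses Theorem 3, which is proved in Section 4.

*Proof of Theorem 4.* By (1), $\operatorname{del}_{\mathcal G}(G,S)$ is the least size of a set $X$ with $(G-X,S)\in\mathcal G^\bullet$. Equivalently, $X$ meets all models of members of $\mathcal O$. This proves the first assertion, and also the second for $k=1$.

Suppose that no member of $\mathcal O$ has $k$ disjoint models. Let $t\ge1$ exceed the treewidth of every graph in $\mathcal G$. Each $t$-heavy subgraph contains a model of a member of $\mathcal O$, so there are no $k|\mathcal O|$ disjoint ones. Theorem 3 gives a set $Z$ of size $O(k\log k)$ with $\operatorname{tw}(G-Z,S)<t$.

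By minimality, every component of a member $O$ of $\mathcal O$ has an annotated vertex. Apply Lemma 5 in $G-Z$ with one family for each component of $O$, consisting of the connected subgraphs that contain a model of that component. We get $O(k)$ vertices meeting all remaining models of $O$. Add these vertices to $Z$, for every $O\in\mathcal O$. ∎

For the class of forests, $\mathcal O=\{(K_3,V(K_3))\}$ by [6, Theorem 4]. This proves Theorem 1(3).

## 4. Erdős–Pósa property of annotated planar graphs

The main step is Lemma 16. It says that, in the absence of many disjoint heavy subgraphs, a large annotated set $R$ can be broken into small groups by deleting at most $|R|/4$ vertices. Applying this to a minimum hitting set gives Theorem 3.

### 4.1. Small subgraphs of large treewidth

For $s\ge1$, put $d=\lceil8s\ln(8s^2)\rceil$ and $a(s)=8sd$.

**Lemma 11.** *Every $m$-vertex graph of minimum degree at least $a(s)$ has a model of $K_{s,s}$ with at most $8s^2\log m$ vertices.*

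*Proof.* Put each vertex in $U_*$ independently with probability $1/(4s)$. Let $Y_*$ consist of the vertices outside $U_*$ with at least $d$ neighbors in $U_*$. By Chebyshev's inequality, each vertex lies in $Y_*$ with probability at least $\frac34(1-\frac2d)\ge\frac12$. So we may fix an outcome with $|Y_*|>s|U_*|$.

For $U\subseteq U_*$, let $Y(U)$ be the set of vertices of $Y_*$ all of whose neighbors in $U_*$ lie in $U$. Choose a minimal nonempty $U$ with $|Y(U)|\ge s|U|$. Every $A\subseteq U$ has
$$|Y(U)|-|Y(U\setminus A)|\ge s|A|$$
neighbors in $Y(U)$. By Hall's theorem, the vertices of $U$ are the centers of disjoint stars, each with $s$ leaves in $Y(U)$.

Independently, give each vertex of $U$ each of the colors $1,\dots,s$ with probability $1/(8s)$, and leave it uncolored otherwise. Call a star *good* if its center is uncolored and each leaf has a neighbor of every color. A star fails to be good with probability at most $\frac18+s^2e^{-d/(8s)}\le\frac14$. So we may fix a coloring in which the number of good stars exceeds twice the number of colored vertices. For each leaf $y$ of a good star, fix a neighbor $\pi_i(y)$ of color $i$.

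Let $J_i$ be a graph on the vertices of color $i$, initially edgeless. Process the good stars in turn. If the current star has leaves $y,y'$ such that $\pi_i(y)$ and $\pi_i(y')$ are at distance more than $2\log m$ in $J_i$ for some $i$, add one such edge $\pi_i(y)\pi_i(y')$ and label it by the star.

Each $J_i$ has girth greater than $2\log m$. It therefore has no subgraph of minimum degree $3$, and has at most $2|V(J_i)|$ edges. Hence some good star labels no edge. Let $y_1,\dots,y_s$ be its leaves.

In each $J_i$, join $\pi_i(y_1)$ to every other $\pi_i(y_j)$ by a path of length at most $2\log m$. Replace each edge of these paths by the four-edge path through the star labeling it. This gives disjoint connected sets $B_1,\dots,B_s$, each of size at most $1+8(s-1)\log m$. Each of them avoids, and is adjacent to, all of $y_1,\dots,y_s$. ∎

Call a graph *$(\sigma,s)$-thin* if all its subgraphs with at most $\sigma$ vertices have treewidth less than $s$.

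**Lemma 12.** *Let $\Gamma$ have at most $m$ vertices and maximum degree at most $\Delta$. Let $\omega\ge1$, and suppose that $\Gamma$ is $(\sigma,s)$-thin, where $\sigma\ge\omega(8s^2\log m+1+\Delta\omega)$. Then:*

1. *$\Gamma$ has at most $a(s)m$ edges;*
2. *deleting at most $4a(s)s\Delta m/\omega$ vertices leaves only components with at most $\omega$ vertices.*

*Proof.* Write $a=a(s)$. Consider any partition of $V(\Gamma)$ into connected parts of size at most $\omega$. The quotient graph has no subgraph of minimum degree at least $a$. Otherwise, Lemma 11 would give a subgraph of $\Gamma$ with at most $\sigma$ vertices and treewidth at least $s$. So the quotient has an orientation with outdegrees less than $a$. The partition into singletons gives the first assertion.

Now choose the partition to minimize the number $W$ of edges between parts. Weight each quotient edge by the number of edges it represents. Let each part select a heaviest outgoing edge, if it has one. The selected edges have total weight at least $W/a$.

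Color the parts red or blue at random, and keep the selected edges directed from red to blue. For some coloring, the kept edges have weight at least $W/(4a)$. They form disjoint stars. Merge each star into one part.

A resulting part with $x$ vertices has $x\le\omega(1+\Delta\omega)$, and hence has treewidth less than $s$. Apply Lemma 5 to its connected subgraphs with more than $\omega$ vertices. It gives at most $sx/\omega$ vertices whose deletion leaves components of size at most $\omega$. Use these components, and the deleted vertices as singletons, as the new parts. Minimality gives
$$W\le W-\frac{W}{4a}+\frac{\Delta sm}{\omega}.$$
Thus $W\le4as\Delta m/\omega$. Delete one end of each edge between parts of the optimal partition. ∎

### 4.2. Linkages

In this subsection and the next, $(G,R)$ has no $k$ disjoint $t$-heavy subgraphs, and $n=|R|\ge1$. Put
$$r=\lceil c_0\log(t+1)\rceil,\qquad s=rt,\qquad a=a(s),\qquad D=480r^2a,\qquad \Delta=rD,$$
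$$\omega=1920\,ras\Delta,\qquad \sigma=\omega\,(8s^2\log(rn)+1+\Delta\omega).$$
Since $\omega$ is polynomially bounded in $r$ and $t$, we can choose the absolute constant $c_0$ so that
$$r\ge40(1+\log(\omega+1)). \tag{4}$$
We assume that
$$n\ge480(r^2+1)(\Delta+1)\sigma k. \tag{5}$$

Families of paths below are indexed, so a path may occur more than once.

**Lemma 13.** *Consider a family of paths meeting $R$, with each vertex of $G$ in at most $r$ of them. If their intersection graph $\Gamma$ has maximum degree at most $\Delta$, then deleting at most $(\Delta+1)\sigma k$ vertices makes $\Gamma$ $(\sigma,s)$-thin.*

*Proof.* Let $\Gamma'$ be a connected subgraph of $\Gamma$ of treewidth at least $s$. The union $F$ of its paths is $t$-heavy. Otherwise, take a tree decomposition of $(F,R)$ with bags of size at most $t$, and replace each bag by the paths of $\Gamma'$ that meet it. This gives a tree decomposition of $\Gamma'$ with bags of size at most $rt=s$, a contradiction.

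Take a maximal collection of pairwise disjoint and nonadjacent such subgraphs $\Gamma'$, each with at most $\sigma$ vertices. The corresponding subgraphs $F$ are disjoint, so there are fewer than $k$ of them. Delete the vertices in the collection and all their neighbors. ∎

An *$R$-linkage* is a set of disjoint paths, each with two distinct ends in $R$. Orient every path arbitrarily. A *prefix* is a nonempty initial subpath.

**Lemma 14.** *Given two $R$-linkages, one can choose a prefix of every path so that the intersection graph of the prefixes has maximum degree at most $D$, and every proper prefix has degree exactly $D$.*

*Proof.* Suppose that prefixes have been chosen in one linkage. The *response* chooses, for each path of the other linkage, its shortest prefix meeting $D$ of the given prefixes. If there is none, it chooses the whole path. Since the given prefixes are disjoint, each chosen prefix meets at most $D$ of them.

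Taking the response reverses the coordinatewise inclusion order, so taking it twice preserves this order. Start with the whole paths of the first linkage and respond repeatedly. The choices for the first linkage decrease, and hence stabilize. The two choices are then responses to each other, which proves the lemma. ∎

**Lemma 15.** *For any list of at most $r$ $R$-linkages, there is a partition of $R$ into classes of size at most $\omega+1$ such that at most $n/160$ of their paths are crossing.*

*Proof.* Apply Lemma 14 to each pair of linkages. The resulting intersection graph has at most $n$ vertices. By Lemmas 13 and 12, it has at most $an+D(\Delta+1)\sigma k$ edges. Hence at most $2an/D+2(\Delta+1)\sigma k$ paths are shortened for this pair.

Discard every path that is shortened for some pair. This discards at most
$$n/480+r^2(\Delta+1)\sigma k$$
paths. Each remaining path meets at most $D$ remaining paths of any other linkage. So their intersection graph has maximum degree at most $\Delta$, and it has at most $rn$ vertices.

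By Lemmas 13 and 12, we can discard at most $(\Delta+1)\sigma k+n/480$ further paths so that all components of the intersection graph have at most $\omega$ vertices. By (5), at most $n/160$ paths have been discarded in total.

Form a multigraph on $R$ with one edge joining the ends of each surviving path. Paths with a common end intersect, so each component of this multigraph has at most $\omega$ edges. Its components give the partition. ∎

### 4.3. Splitting the annotated set

**Lemma 16.** *There is a set $X$ with $|X|\le n/4$ such that each component of $G-X$ contains at most $\omega+1$ vertices of $R$.*

*Proof.* Suppose not. We construct $R$-linkages $\mathcal P_1,\dots,\mathcal P_r$. For $0\le i\le r$, let $\Pi_i$ be a partition given by Lemma 15 for the first $i$ linkages. No set of at most $n/4$ vertices meets all paths crossing $\Pi_i$. So, for $i<r$, Mader's theorem gives a linkage $\mathcal P_{i+1}$ of at least $n/8$ paths crossing $\Pi_i$.

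Give each $v\in R$ a probability distribution $\mu_v$ on $R$, initially concentrated at $v$. In round $i$, for every path of $\mathcal P_i$ with ends $u,v$, replace both $\mu_u$ and $\mu_v$ by their average. Let $\Phi_i$ be the sum of the Shannon entropies of the distributions after round $i$. Thus $\Phi_0=0$.

For a fixed partition of $R$, let $\lambda_v$ be the mass that $\mu_v$ places outside the class of $v$. Averaging along a noncrossing path preserves $\sum_v\lambda_v$. Averaging along a crossing path increases this sum by at most $1$. Hence after round $i$, with respect to $\Pi_i$,
$$\sum_v\lambda_v\le n/160. \tag{6}$$
At most $n/40$ vertices have $\lambda_v>1/4$. Therefore at least $n/10$ paths of $\mathcal P_{i+1}$ have ends $u,v$ with $\lambda_u,\lambda_v\le1/4$.

Averaging $\mu_u$ and $\mu_v$ increases the total entropy by twice the mutual information between a fair choice of $u$ or $v$ and a sample from the chosen distribution. For the paths just counted, the class of the sample determines the choice with error probability at most $1/4$. By Fano's inequality, the increase is at least $2(1-h_2(1/4))>1/3$, where $h_2$ is the binary entropy function. The other averagings do not decrease entropy. It follows that
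$$\Phi_r\ge rn/30.$$

After round $r$, each $\mu_v$ has support of size at most $2^r$. Condition on whether a sample lies in the class of $v$ in $\Pi_r$. This bounds the entropy of $\mu_v$ by $1+\log(\omega+1)+\lambda_vr$. By (6) and (4),
$$\Phi_r\le n\left(1+\log(\omega+1)+\frac r{160}\right)\le rn\left(\frac1{40}+\frac1{160}\right)<\frac{rn}{30},$$
a contradiction. ∎

### 4.4. Packing and covering

*Proof of Theorem 3.* The case $k=1$ is trivial. Let $k\ge2$, and suppose that there are no $k$ disjoint $t$-heavy subgraphs. Let $Z$ be a smallest set meeting all $t$-heavy subgraphs, and put $n=|Z|$. Then $\operatorname{tw}(G-Z,S)<t$, and we may assume that $n\ge1$.

Every $t$-heavy subgraph is connected and meets both $S$ and $Z$. So any set meeting all $S$–$Z$ paths has size at least $n$. By Menger's theorem, there are disjoint $S$–$Z$ paths $P_z$, one ending at each $z\in Z$. Let $R\subseteq S$ be the set of their initial vertices. By monotonicity, $(G,R)$ has no $k$ disjoint $t$-heavy subgraphs.

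Use the parameters of Section 4.2. Up to powers of $\log(t+1)$, both $a$ and $\Delta$ are $O(t^2)$, while $\omega$ is $O(t^5)$ and $\sigma$ is $O(t^{12}\log(2n))$. If (5) fails, then $n\le\widetilde O(t^{14})\,k\log(2n)$. This gives $n=O(t^{15}k\log k)$, as desired.

If (5) holds, take $X$ from Lemma 16 and put
$$X'=X\cup\{z\in Z\mid P_z\text{ meets }X\}.$$
Then $|X'|\le n/2$. Each $z\in Z\setminus X'$ lies in the same component of $G-X$ as the initial vertex of $P_z$. Hence every component of $G-X'$ contains at most $\omega+1$ vertices of $Z$. It follows that
$$\operatorname{tw}(G-X',S)<t+\omega+1.$$
By Lemma 5, at most $k(t+\omega+1)$ further vertices meet all $t$-heavy subgraphs of $G-X'$. The minimality of $Z$ gives $n\le n/2+k(t+\omega+1)$, and thus $n=\widetilde O(t^5)\,k$. ∎

*Proof of Theorem 2.* Let $k\ge2$, and suppose that there are no $k$ disjoint models of $(H,T)$. Put $t=8f_\boxplus(800h)+17$. By (2) and Theorem 3, there is a set $Z_1$ of size $O(t^{15}k\log k)$ with $\operatorname{tw}(G-Z_1,S)<t$.

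Fix a tree decomposition of $(G-Z_1,S)$ of width less than $t$. Let $S'$ be the union of its bags, and put $G_0=G-Z_1-S'$. Each component of $G_0$ has at most $t$ neighbors in $G-Z_1$.

Let $H_1,\dots,H_m$ be the components of $H$. Let $\mathcal F_i$ consist of the connected subgraphs $F$ such that $(F,S)$ has a model of $(H_i,T)$. A set meeting all members of one $\mathcal F_i$ meets all models of $(H,T)$.

Suppose first that $G_0$ has no $k$ disjoint connected subgraphs of treewidth at least $t$. Theorem 3 applied to $(G_0,V(G_0))$ gives a set $Z_2$ of size $O(t^{15}k\log k)$ with $\operatorname{tw}(G_0-Z_2)<t$. For each component $C$ of $G_0$, take a decomposition of $C-Z_2$, add the neighborhood of $C$ in $G-Z_1$ to its bags, and attach it to the fixed decomposition. This shows that $G'=G-Z_1-Z_2$ has treewidth less than $2t$.

Apply Lemma 5 to $(G',V(G'))$ and the members of $\mathcal F_1,\dots,\mathcal F_m$ contained in $G'$. Its first outcome would give $k$ disjoint models of $(H,T)$. So at most $2kht$ further vertices complete the hitting set.

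Suppose now that $G_0$ has $k$ disjoint connected subgraphs of treewidth at least $t$. Each contains $H$ as an ordinary minor, so $T\neq\emptyset$. Let $Z_2$ be the union of the neighborhoods, in $G-Z_1$, of the components of $G_0$ containing these subgraphs. Then $|Z_2|\le kt$. In $G'=G-Z_1-Z_2$, every connected subgraph meeting $S$ avoids those components.

Apply Lemma 5 to $(G',S)$ and the families $\mathcal F_i$ for which $H_i$ meets $T$. In its first outcome, the $k$ subgraphs of $G_0$ would supply the other components of $H$, giving $k$ disjoint models of $(H,T)$. So at most $kht$ further vertices complete the hitting set.

Since $h\le t$, the total size is $O(t^{15}k\log k)$ in both cases. ∎

## 5. Open problems

The gap for $2$-treedepth remains, and we have not optimized our exponent.

**Problem 17.** Does excluding $(L_k,T_k)$ force $\operatorname{td}_2(G,S)=O(k\log k)$?

The dependence on $k$ in Theorem 3 is optimal for $t\ge2$, but we do not know the correct dependence on $t$.

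**Problem 18.** Can the bound in Theorem 3 be lowered to $\widetilde O(t)\,k\log k$?

## References

1. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9, 1993.
2. W. Cames van Batenburg, T. Huynh, G. Joret, J.-F. Raymond. A tight Erdős–Pósa function for planar minors. *Advances in Combinatorics* 2019:2.
3. C. Chekuri, J. Chuzhoy. Large-treewidth graph decompositions and applications. *STOC* 2013.
4. J. Chuzhoy, Z. Tan. Towards tight(er) bounds for the excluded grid theorem. *J. Combin. Theory Ser. B* 146, 2021.
5. A. Czygrinow, M. Hańćkowiak, W. Wawrzyniak. Fast distributed approximations in planar graphs. *DISC* 2008.
6. M. Dumas, J. Hodor, T. Mazur, P. Micek, C. Rambaud, G. Stamoulis. Invitation to torso parameters of annotated graphs. arXiv:2610.25905.
7. S. Fiorini, G. Joret, D. O. Theis, D. R. Wood. Small minors in dense graphs. *European J. Combin.* 33, 2012.
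8. T. Fleiner. A fixed-point approach to stable matchings and some applications. *Math. Oper. Res.* 28, 2003.
9. M. Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.
10. J. Hodor, H. La, P. Micek, C. Rambaud. Quickly excluding an apex-forest. arXiv:2404.17306.
11. T. Huynh, G. Joret, P. Micek, M. T. Seweryn, P. Wollan. Excluding a ladder. *Combinatorica* 42, 2022.
12. K. Kawarabayashi, R. Thomas, P. Wollan. Quickly excluding a non-planar graph. arXiv:2010.12397.
13. R. Khandekar, S. Khot, L. Orecchia, N. Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, UC Berkeley, 2007.
14. R. Levi, D. Ron. A quasi-polynomial time partition oracle for graphs with an excluded minor. *ACM Trans. Algorithms* 11, 2015.
15. W. Mader. Über die Maximalzahl kreuzungsfreier $H$-Wege. *Arch. Math.* 31, 1978.
16. D. Marx, P. Seymour, P. Wollan. Rooted grid minors. *J. Combin. Theory Ser. B* 122, 2017.
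17. R. Montgomery. Logarithmically small minors and topological minors. *J. London Math. Soc.* 91, 2015.
18. E. Protopapas, D. M. Thilikos, S. Wiederrecht. The Erdős–Pósa property for colorful minors. arXiv:2609.04956.
19. B. Reed, D. R. Wood. Polynomial treewidth forces a large grid-like-minor. *European J. Combin.* 33, 2012.
20. N. Robertson, P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.
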